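# A short Fourier proof that the Euler and Lagrange antiperiodic degeneracy curves are separated

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu, Wu and Zhu proved that, for eccentricity $0<e<1$, the antiperiodic degeneracy curves of the elliptic Euler solutions are strictly separated, and so are those of the elliptic Lagrange solutions. We give one short proof for both families, using only Fourier series. The determinant of two antiperiodic solutions is $1+e\cos t$ times a trigonometric polynomial, so it vanishes at a complex zero of $1+e\cos t$. An antiperiodic solution is determined by its value at that zero. Hence any two antiperiodic solutions are linearly dependent.

## 1. Introduction

### The theorem

For real $a,b$ and $0\le e<1$, consider

$$
x''-2y'=\frac{a\,x}{\rho},\qquad y''+2x'=\frac{b\,y}{\rho},\qquad \rho=1+e\cos t. \tag{1}
$$

The essential part of the planar three-body problem, linearized along an elliptic Euler or Lagrange solution, has this form with

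$$
\begin{aligned}
\text{Euler:}&\quad a=2\beta+3,\quad b=-\beta, &&\beta>0,\\
\text{Lagrange:}&\quad a=\tfrac12\big(3+\sqrt{9-\beta}\big),\quad b=\tfrac12\big(3-\sqrt{9-\beta}\big), &&0\le\beta\le9 .
\end{aligned}
$$

Let $K$ be the space of complex solutions $v=(x,y)$ of (1) with $v(t+2\pi)=-v(t)$. The coefficients are real, so the real antiperiodic solutions form a real space of dimension $\dim K$. Rotating $v(t)$ through the angle $t$ identifies that space with the antiperiodic kernel of the operator $A(\beta,e)$ of [HLS, ZL, HWZ].

Call $\beta$ *degenerate*, with multiplicity $\dim K$, if $K\ne0$. The degeneracy curves are defined by two published facts, valid for each $e\in[0,1)$.

* The degenerate Euler parameters, repeated according to multiplicity, form an infinite sequence $0<\beta_1(-1,e)\le\beta_2(-1,e)\le\cdots$ (Zhou and Long [ZL, Theorems 1.3 and 1.5]).
* Counted with multiplicity, there are exactly two degenerate Lagrange parameters, and they satisfy $0<\beta_s(e)\le\beta_m(e)<9$ (Hu, Long and Sun [HLS, Theorems 1.2 and 1.8]).

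We use these facts only to name the curves. Both papers leave open whether two curves can meet when $e>0$; see [HLS, Remark 1.10].

**Theorem 1** (Hu, Wu and Zhu [HWZ, Theorem 1.1]). *For every $0<e<1$,*

$$
\beta_{2n-1}(-1,e)<\beta_{2n}(-1,e)\quad(n\ge1),\qquad \beta_s(e)<\beta_m(e),
$$

*and the antiperiodic kernel is one-dimensional at each of these parameters. At $e=0$, the $n$th Euler pair meets at $\widehat\beta_{n+1/2}$, where*

$$
\widehat\beta_q=\frac{q^2-3+\sqrt{9q^4-14q^2+9}}4,\qquad q\ge1,
$$

*and the two Lagrange curves meet at $\beta=3/4$.*

The assertions at $e=0$ are a direct computation. The rest follows at once from the next statement.

**Theorem 2.** *If $0<e<1$, $a\ne b$ and $a+b\ge0$, then $\dim K\le1$.*

### Earlier proofs

The proof in [HWZ] splits the problem into two reflection sectors and treats the two families by different methods. The Euler case uses spectral flow for a strongly indefinite family, together with the periodic degeneracy curves of [ZL]. The Lagrange case uses an infinite Schur complement and a sharp estimate for a nonlinear recursion.

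Hu and Wu [HW1, Theorem B and Corollary B.1] then gave a unified proof in complex time. They factor the monodromy into local monodromies at two regular singular points, one of which is a complex zero of $\rho$. They determine these factors from convergent local normal forms, which involves a resonance computation. They conclude with a matching pencil and a positivity property of transport between the two singular points. Their result covers every Floquet multiplier other than $1$ and contains Theorem 2.

For the Lagrange family, [HW2] gives a specialization of this complex-time proof. It also proves $\beta_s(e)<\frac34(1-e)<\beta_m(e)$ by Schur complement estimates.

### What is new

The contribution of this note is the proof. Its main step is a positivity identity, (7) below, for the Fourier coefficients of the determinant of two solutions. The only other step is an estimate for the decay of Fourier coefficients.

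The argument uses no reflection sectors, index theory, spectral flow or Schur complements. It also uses no monodromy, symplectic structure or local theory of singular points. Section 2 contains the whole proof of Theorem 2 and quotes no result from the literature.

Some earlier ideas should be credited. Tschauner [T] found explicit solutions of the matrix Riccati equation of (1), with denominators of the form $\rho\cdot(1+c\cos t)$. Wang and Zhou [WZ, Section 3.1] give the construction for general coefficients, with identities related to (4) below. Lemma 1 is a kind of converse to this construction and was suggested by it, although we do not use the construction. Lemma 2 combines the usual Jost-type asymptotics for a perturbed recurrence with the backward recursion familiar from Ince's equation [MW, Chapter 7]. The complex zero of $\rho$ is also central in [HW1].

## 2. Proof of Theorem 2

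Replace $t$ by $t+\pi$. This changes (1) only by making

$$\rho=1-e\cos t.$$

We write $g_k$ for the coefficient of $e^{ikt}$ in $g$. Here $k\in\mathbb Z$ if $g$ is $2\pi$-periodic, and $k\in\mathbb Z+\frac12$ if $g$ is antiperiodic. All functions below are smooth, so their coefficients decay faster than any power of $|k|$. Note that

$$
(\rho g)_k=g_k-\tfrac e2\,(g_{k-1}+g_{k+1}). \tag{2}
$$

### The determinant of two solutions

**Lemma 1.** *If $v,\tilde v\in K$, then $h=\det(v,\tilde v)/\rho$ is a trigonometric polynomial of degree at most one.*

*Proof.* Write $v=(x,y)$ and $\tilde v=(\tilde x,\tilde y)$. For $\phi,\psi\in\{x,y,x',y'\}$, put $[\phi,\psi]=\phi\tilde\psi-\psi\tilde\phi$. These brackets are antisymmetric and $2\pi$-periodic. Set

$$
\Delta=[x,y]=\rho h,\qquad P=[x,y'],\qquad Q=[x',y],\qquad Y=[x',y'].
$$

The product rule and (1) give

$$
\begin{aligned}
\Delta'&=P+Q, & \rho Y'&=aP+bQ,\\
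P'&=Y-2[x,x']+bh,\qquad & [x,x']'&=2P,\\
Q'&=Y-2[y,y']+ah, & [y,y']'&=2Q.
\end{aligned} \tag{3}
$$

Hence $P''+4P=Y'+bh'$ and $Q''+4Q=Y'+ah'$. Put

$$s=a+b\ge0,\qquad d=a-b\ne0,\qquad p=P-Q,\qquad F=2Y'.$$

Subtracting and adding the equations for $P''$ and $Q''$, and using the first line of (3), we obtain

$$
p''+4p=-d\,h',\qquad F=\Delta'''+4\Delta'-s\,h',\qquad \rho F=s\,\Delta'+d\,p. \tag{4}
$$

At frequency $2$, the first equation gives $h_2=0$, and the second then gives $F_2=0$. At frequencies $n\ge3$, eliminating $p_n$ gives

$$
F_n=-in\big((n^2-4)\Delta_n+s\,h_n\big),\qquad
(\rho F)_n=in\Big(s\,\Delta_n+\frac{d^2}{n^2-4}\,h_n\Big). \tag{5}
$$

By (2), the following sum telescopes:

$$
\sum_{n\ge3}\Big((\rho F)_n\,\overline{h_n}-F_n\,\overline{(\rho h)_n}\Big)
=\tfrac e2\big(F_3\overline{h_2}-F_2\overline{h_3}\big)=0. \tag{6}
$$

Substitute (5) and $\rho h=\Delta$ into (6), and divide by $i$:

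$$
\sum_{n\ge3}n\Big((n^2-4)|\Delta_n|^2+2s\operatorname{Re}\big(\Delta_n\overline{h_n}\big)+\frac{d^2}{n^2-4}\,|h_n|^2\Big)=0. \tag{7}
$$

The middle terms have a nonnegative sum. Indeed, (2) gives

$$
\operatorname{Re}\big(\Delta_n\overline{h_n}\big)\ge|h_n|^2-\tfrac e4\big(|h_{n-1}|^2+2|h_n|^2+|h_{n+1}|^2\big),
$$

and therefore, since $h_2=0$,

$$
\sum_{n\ge3}n\operatorname{Re}\big(\Delta_n\overline{h_n}\big)\ge(1-e)\sum_{n\ge3}n|h_n|^2\ge0 .
$$

As $s\ge0$ and $d\neq0$, identity (7) forces $h_n=0$ for $n\ge3$. Thus $h_n=0$ for all $n\ge2$. Applying this to the complex conjugates of $v$ and $\tilde v$ gives $h_n=0$ for $n\le-2$. ∎

### The value of a solution at a complex zero of $\rho$

Choose $r\in(0,1)$ with $e=2r/(1+r^2)$. Then

$$
(1+r^2)\,\rho=(1-re^{it})(1-re^{-it}), \tag{8}
$$

so $\rho$ vanishes at $t_0=i\log r$. The Fourier series of $v\in K$, evaluated at $t_0$, is

$$
E(v)=\sum_{q\in\mathbb Z+1/2}r^{-q}\,v_q .
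$$

**Lemma 2.** *If $v\in K$ is nonzero, this series converges absolutely and $E(v)\ne0$.*

*Proof.* Put $f=v/\rho$. In Fourier coefficients, (1) reads

$$
\begin{pmatrix}-q^2&-2iq\\ 2iq&-q^2\end{pmatrix}v_q=\begin{pmatrix}a&0\\0&b\end{pmatrix}f_q . \tag{9}
$$

The matrix on the left is Hermitian, with eigenvalues $-q(q\pm2)$. These do not vanish for $q\in\mathbb Z+\frac12$, so there is a constant $C$ with

$$
|v_q|\le C\,|f_q|/q^2\qquad\text{for all } q. \tag{10}
$$

By (8), we have $(1-re^{it})f=(1+r^2)(1-re^{-it})^{-1}v$. Expanding the geometric series gives

$$
f_q-rf_{q-1}=(1+r^2)\sum_{j\ge0}r^j\,v_{q+j}. \tag{11}
$$

Let $\mu_q=\sup_{k\ge q}|f_k|$. If $\mu_q=0$, then (10) and (11) give $f_{q-1}=0$, so $\mu_{q-1}=0$, and by induction $f=0$. Since $v\ne0$, every $\mu_q$ is therefore positive.

For $k\ge q>0$, (10) and (11) give $|f_k-rf_{k-1}|\le C'\mu_q/q^2$, where $C'=C(1+r^2)/(1-r)$. Comparing the suprema of $|f_k|$ and $r|f_{k-1}|$ over $k\ge q$, we get

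$$
|\mu_q-r\mu_{q-1}|\le C'\mu_q/q^2 .
$$

Thus consecutive terms of the positive sequence $r^{-q}\mu_q$ have ratio $1+O(q^{-2})$. Since $\sum q^{-2}<\infty$,

$$
r^{-q}\mu_q\ \text{ has a finite nonzero limit as } q\to+\infty. \tag{12}
$$

By (10) and (12), $r^{-q}|v_q|=O(q^{-2})$ as $q\to+\infty$. As $q\to-\infty$, these terms decay geometrically. This proves absolute convergence.

Now multiply (11) by $r^{-q}$ and sum over all $q$. The left side telescopes and the right side converges absolutely, so

$$
\lim_{q\to+\infty}r^{-q}f_q=\frac{1+r^2}{1-r^2}\,E(v).
$$

If $E(v)=0$, then $f_q=o(r^q)$, and hence $\mu_q=o(r^q)$. This contradicts (12). ∎

### Conclusion

By Lemma 2, the linear map $E:K\to\mathbb C^2$ is injective. Let $v,\tilde v\in K$, and write $\det(v,\tilde v)=\rho h$. By Lemma 1, $h$ is a trigonometric polynomial. Multiplying absolutely convergent series, we find

$$
\det\big(E(v),E(\tilde v)\big)
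=\sum_{n\in\mathbb Z}r^{-n}\sum_q\det(v_q,\tilde v_{n-q})
=\sum_{n\in\mathbb Z}r^{-n}(\rho h)_n
=\rho(t_0)\,h(t_0)=0 .
$$

So any two vectors in $E(K)$ are linearly dependent, and $\dim K\le1$. ∎

## 3. Proof of Theorem 1

**The case $0<e<1$.** In the Euler family, $a+b=\beta+3>0$ and $a-b=3\beta+3>0$. In the Lagrange family with $\beta<9$, we have $a+b=3$ and $a-b=\sqrt{9-\beta}>0$. By Theorem 2, every degenerate parameter in either family has multiplicity one. The curves list these parameters with multiplicity, so the inequalities between them are strict.

**The case $e=0$.** Now $f=v$ in (9), and the frequencies decouple:

$$
\begin{pmatrix}q^2+a&2iq\\-2iq&q^2+b\end{pmatrix}v_q=0 .
$$

This matrix is never zero. Hence $\dim K$ is the number of $q\in\mathbb Z+\frac12$ at which its determinant $(q^2+a)(q^2+b)-4q^2$ vanishes.

In the Lagrange family the determinant is $q^4-q^2+\beta/4$. For $\beta\ge0$ it vanishes exactly when $q=\pm\frac12$ and $\beta=\frac34$. So $\beta_s(0)=\beta_m(0)=\frac34$.

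In the Euler family the determinant is

$$-2\beta^2+(q^2-3)\beta+q^2(q^2-1).$$

For $|q|=\frac12$ it is negative for all $\beta>0$. For $|q|\ge\frac32$ it has exactly one positive root, namely $\widehat\beta_{|q|}$. The function $\widehat\beta_q$ is strictly increasing for $q\ge1$. So the degenerate parameters are $\widehat\beta_{3/2}<\widehat\beta_{5/2}<\cdots$, each with multiplicity two. That is,

$$\beta_{2n-1}(-1,0)=\beta_{2n}(-1,0)=\widehat\beta_{n+1/2}.\qquad\blacksquare$$

**Remark.** Lemma 1 uses only the periodicity of the brackets, so it also holds for two periodic solutions. Antiperiodicity enters at (10), where it keeps the frequencies away from $0$ and $\pm2$, and it cannot be replaced by periodicity. For example, in the Kepler case $(a,b)=(3,0)$, the periodic solutions $\big(\rho\sin t,\,(1+\rho)\cos t\big)$ and $(0,1)$ are independent. Their determinant is $\rho\sin t$, in agreement with Lemma 1.

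## References

[HLS] X. Hu, Y. Long and S. Sun, Linear stability of elliptic Lagrangian solutions of the planar three-body problem via index theory, *Arch. Ration. Mech. Anal.* **213** (2014), 993–1045; arXiv:1206.6162.

[HW1] X. Hu and L. Wu, Floquet multiplicities and Krein signatures of elliptic relative equilibria, arXiv:2611.40162 (2026).

[HW2] X. Hu and L. Wu, The linear stability diagram of the elliptic Lagrange triangle, arXiv:2611.40170 (2026).

[HWZ] X. Hu, L. Wu and A. Zhu, Strict separation of antiperiodic degeneracy curves for elliptic Euler and Lagrangian solutions, arXiv:2611.01719 (2026).

[MW] W. Magnus and S. Winkler, *Hill's Equation*, Interscience, New York, 1966.

[T] J. Tschauner, Die Aufspaltung der Variationsgleichungen des elliptischen eingeschränkten Dreikörperproblems, *Celestial Mech.* **3** (1971), 395–402.

[WZ] J. Wang and Q. Zhou, Precise analytic boundaries and positive symplectic paths in the stability diagrams of elliptic relative equilibria, arXiv:2611.21172 (2026).

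[ZL] Q. Zhou and Y. Long, Maslov-type indices and linear stability of elliptic Euler solutions of the three-body problem, *Arch. Ration. Mech. Anal.* **226** (2017), 1249–1301; arXiv:1510.06822.
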